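\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\Sch{{\mathcal S}}

\begin{document}

\title{Optimal transfer of regularity for Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bally and Caramellino proved that a limit of Markov semigroups has a smooth density when the convergence is fast enough compared with the blow-up of the approximating densities. We give the optimal form of their theorem. Under fewer assumptions and a weaker balance condition, we obtain the best possible exponent in the short time estimates. Examples satisfying all their structural assumptions show that the exponent, the balance threshold and our growth condition on the propagation constants are sharp. When the approximating semigroups satisfy estimates without loss, we also reach the endpoint exponent and find the exact thresholds in the critical case.
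\end{abstract}

\tableofcontents

\section{Introduction}

Let $(P_t)_{t\ge0}$ be a Markov semigroup on $\R^d$ with generator $L$, approximated by Markov semigroups $(P^n_t)_{t\ge0}$ with generators $L_n$. Suppose that $P^n_t$ has a smooth density $p^n_t(x,y)$, with bounds that deteriorate as $n\to\infty$. We want to know when $P_t$ has a smooth density $p_t(x,y)$, and how large this density can be for small $t$.

Bally and Caramellino \cite{BC} describe the approximation by three sequences $\varepsilon_n\to0$, $\Lambda_n\ge1$ and $\lambda_n\to0$. Their principal hypotheses, written without weights and adjoints, are
\begin{gather*}
\|(L-L_n)f\|_{q,\infty}\le C\varepsilon_n\|f\|_{q+a,\infty},\qquad
\|P^n_tf\|_{q,\infty}\le C\Lambda_n\|f\|_{q+b,\infty},\\
|\partial_x^\alpha\partial_y^\beta p^n_t(x,y)|\le C(\lambda_nt)^{-\theta_0(|\alpha|+|\beta|+\theta_1)}.
\end{gather*}
The full list is in Remark \ref{compare}. Their Theorem 2.6 states that if
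\begin{equation}\label{oldbal}
\varepsilon_n\Lambda_n\le C\lambda_n^{\theta_0(a+b+\delta)}
\end{equation}
for some $\delta>0$, then $p_t$ exists and is smooth. Moreover, for bounded $x$ and small $t$,
\begin{equation}\label{oldest}
|\partial_x^\alpha\partial_y^\beta p_t(x,y)|\le C\,t^{-\theta_0(1+\frac{a+b}{\delta})(|\alpha|+|\beta|+2d+\varepsilon)}(1+|x-y|^2)^{-\kappa}.
\end{equation}

Our main result, Theorem \ref{main}, replaces (\ref{oldbal}) by the two conditions
\begin{equation}\label{newbal}
\varepsilon_n\le C\lambda_n^{\theta_0(a+\delta)},\qquad
\Lambda_{n+1}\le C\varepsilon_n^{-K}\quad\mbox{for some $K$, however large}.
\end{equation}
So $b$ and $\Lambda_n$ no longer enter the balance. The conclusion is that, for all $x,y$ and $t\in(0,1]$,
\begin{equation}\label{newest}
|\partial_x^\alpha\partial_y^\beta p_t(x,y)|\le \frac{C}{t^{\Theta(|\alpha|+|\beta|+d)+\varepsilon}}\,\frac{(1+|x|^2)^{\eta}}{(1+|x-y|^2)^{\kappa}},
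\qquad \Theta=\theta_0+\frac{(\theta_0a-1)_+}{\delta}.
\end{equation}
Under (\ref{oldbal}), this holds with $b+\delta$ in place of $\delta$. Several assumptions of \cite{BC} are not needed. In particular, the existence of the density and the smoothness of $P_tf$ for bounded measurable $f$ require no hypothesis on the adjoints.

This statement is sharp, even if all the structural assumptions of \cite{BC} are kept. For every $d$, $\theta_0\ge\frac12$ and $a>1/\theta_0$, the estimate (\ref{newest}) can fail for $\varepsilon=0$. In the same range, $P_t$ can be singular if the factor $\lambda_n^{\theta_0\delta}$ in (\ref{newbal}) is replaced by any factor that decays more slowly than every power of $\lambda_n$ (Theorem \ref{sharp}). It is natural to ask whether the condition on $\Lambda_n$ can be removed altogether. It cannot: we give a one-dimensional example, with any prescribed superpolynomial growth of $\Lambda_n$, in which the density is not smooth (Theorem \ref{cascade}).

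The loss $\varepsilon$ in (\ref{newest}) comes from the losses allowed in the hypotheses. If $P^n_t$ satisfies a gradient estimate of exact order $(\lambda_nt)^{-\theta_0}$ and its adjoint propagates regularity uniformly in $n$, then (\ref{newest}) holds with $\varepsilon=0$. In that setting we also treat the critical case $\delta=0$. A logarithmic gain gives smoothness, a doubly logarithmic gain gives a density, and both thresholds are exact (Theorems \ref{endpoint} and \ref{sharp}). The logarithmic threshold is an abstract counterpart of the conditions of Hartman and Wintner \cite{HW} and Kallenberg \cite{Ka} for L\'evy processes.

The motivating example in \cite{BC} is a jump equation in which the jumps smaller than $r_n$ are replaced by a Gaussian noise, following Asmussen and Rosi\'nski \cite{AR}. For jumps of stable type with index $\mu\in(0,2)$, the natural parameters are $a=3$, $b=0$, $\theta_0=\frac12$, $\Lambda_n=1$, $\varepsilon_n=r_n^{3-\mu}$ and $\lambda_n=r_n^{2-\mu}$. Then $\delta=\mu/(2-\mu)$. Up to $\varepsilon$, the power of $1/t$ is $(3-\mu)(|\alpha|+|\beta|+2d)/\mu$ in (\ref{oldest}) and $(|\alpha|+|\beta|+d)/\mu$ in (\ref{newest}). The latter is the order for a stable process, which Picard \cite{Pi} obtained for jump equations by Malliavin calculus.

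The idea of obtaining a density by comparison with a regular approximation is due to Fournier and Printems \cite{FP}. It was developed in Besov spaces by Debussche and Romito \cite{DR} and Romito \cite{Ro}, and as an interpolation method by Bally and Caramellino \cite{BC17}. One comparison gives only finite regularity. In \cite{BC}, smoothness is reached through a Lindeberg expansion of high order. The balance method was later applied to jump equations in \cite{BCK}, together with a moment matching for the small jumps. We do not know of a later improvement of the abstract theorem.

We use no expansion. A single comparison, with $n$ depending on the frequency, shows that $P_\tau$ damps the frequencies above $\tau^{-\Theta}$ slightly. We then iterate the limit semigroup itself, in the spirit of the Doeblin--Fortet inequality \cite{DF}. The propagation hypotheses are needed in this iteration only to prevent exchanges between distant frequencies, and polynomial losses are harmless for this purpose. Dyadic estimates for transition kernels of jump processes appear, for instance, in \cite{CHZ}. Our examples use lacunary L\'evy measures as in Orey \cite{Or}, moment matching as in \cite{BCK}, and frequency shifts of the kind introduced by Ching \cite{Ch}.

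Section \ref{sect:res} contains the notation and the statements. In Section \ref{sect:reg} we prove a regularity criterion, the one-step estimates and two iteration lemmas. The theorems are proved in Section \ref{sect:proofs}. Some elementary facts are collected in Appendices \ref{app:dyadic} and \ref{app:conv}.

\section{Notation and main results}\label{sect:res}

\subsection{Notation}

A multi-index is an element $\alpha\in\{1,\dots,d\}^m$. We write $|\alpha|=m$, and $\partial^\alpha$ is the corresponding derivative. We denote by $\Sch$ the Schwartz space and put $f^y=f(\cdot-y)$. For $\kappa\in\R$ let $\psi_\kappa(x)=(1+|x|^2)^\kappa$, so that
\begin{equation}\label{peetre}
\psi_\kappa(x)\le C_\kappa\psi_\kappa(y)\psi_{|\kappa|}(x-y).
\end{equation}
For $q\in\N=\{0,1,\dots\}$ and $p\in[1,\infty]$ we set
$$
\|f\|_{q,\kappa,p}=\sum_{|\alpha|\le q}\|\psi_\kappa\partial^\alpha f\|_p,\qquad \|f\|_{q,p}=\|f\|_{q,0,p}.
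$$

A Markov semigroup is a family of probability kernels satisfying the Chapman--Kolmogorov equation. For a signed kernel $T(x,dy)$, we denote by $|T|(x,dy)$ its total variation and by $\|T\|=\sup_x|T|1(x)$ its norm on bounded functions. The function $P_t^{*,n}f$ is the density of the measure $\int f(x)P^n_t(x,\cdot)dx$. A hypothesis on this function includes its existence. Unless otherwise indicated, the constants $C,c>0$ do not depend on $n$, on time, on the space variables, on the test functions or on the dyadic indices.

Fix an even $\chi\in\Sch$ with $1_{\{|\xi|\le1\}}\le\hat\chi\le1_{\{|\xi|\le2\}}$. For $j\in\N$ let $\chi_j=2^{jd}\chi(2^j\cdot)$. Put $\varphi_0=\chi_0$ and $\varphi_j=\chi_j-\chi_{j-1}$ for $j\ge1$, and define
$$
S_jf=\chi_j*f,\qquad \Pi_jf=\varphi_j*f,\qquad H_j=I-S_j.
$$
Then $\chi_{j+1}*\chi_j=\chi_j$ and $\chi_{j+1}*\varphi_j=\varphi_j$. We will use the following standard facts (see Appendix \ref{app:dyadic}):
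\begin{gather}
\|S_jf\|_{q,p}+\|\Pi_jf\|_{q,p}\le C2^{jq}\|f\|_p,\qquad |\partial^\alpha\chi_j|*\psi_\kappa\le C2^{j|\alpha|}\psi_\kappa,\label{D1}\\
\|H_jf\|_p+\|\Pi_jf\|_p\le C2^{-jq}\|f\|_{q,p},\label{D2}\\
\Pi_jf=2^{-jq}\sum_{|\beta|=q}\partial^\beta f_\beta\quad\mbox{with } f_\beta\in C_b^\infty,\ \|f_\beta\|_\infty\le C\|f\|_\infty\qquad(j\ge1).\label{D3}
\end{gather}

\subsection{Main results}

Let $(P_t)_{t\ge0}$ and $(P^n_t)_{t\ge0}$, $n\in\N$, be Markov semigroups on $\R^d$. We fix $a,b\in\N$, $\theta_0>0$, $\theta_1\ge0$, $\gamma\ge1$ and positive sequences such that
$$
\varepsilon_n\downarrow0,\qquad \lambda_n\downarrow0,\qquad \lambda_n\le\gamma\lambda_{n+1},\qquad\Lambda_n\ge1 .
$$
The inequalities in the assumptions below are required for all $t\in(0,1]$, $n\in\N$ and $f\in\Sch$.

\begin{assumption}[speed of convergence]
$$
(H_1)\qquad \|P_tf-P^n_tf\|_\infty\le Ct\varepsilon_n\|f\|_{a,\infty}.
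$$
\end{assumption}

\begin{assumption}[propagation for the limit]
For every $q\in\N$ and $\kappa\ge0$,
$$
(H_2)\qquad \|P_tf\|_{q,\infty}\le C_q\|f\|_{q,\infty},\qquad P_t\psi_\kappa\le C_\kappa\psi_\kappa.
$$
\end{assumption}

\begin{assumption}[regularization]
For every $q\in\N$ there is $\pi(q)\ge0$ such that, for $|\beta|=q$,
$$
(H_3)\qquad |P^n_t(\partial^\beta f)(x)|\le C_q(\lambda_nt)^{-\theta_0(q+\theta_1)}\psi_{\pi(q)}(x)\|f\|_\infty.
$$
\end{assumption}

\begin{assumption}[propagation for the adjoints]
There is $p\in[1,\infty]$ such that, for every $q\in\N$,
$$
(H_4)\qquad \|P^{*,n}_tf\|_{q,p}\le C_q\Lambda_n\|f\|_{q+b,p}.
$$
\end{assumption}

By a cut-off and bounded convergence, $(H_1)$--$(H_3)$ extend to $f\in C_b^\infty$. Given $\delta>0$, we put
\begin{equation}\label{param}
s=\theta_0a-1,\qquad \Phi_n=\frac{\varepsilon_n}{\lambda_n^{\theta_0a}},\qquad\Theta=\theta_0+\frac{s_+}{\delta}.
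\end{equation}
Our balance condition is
\begin{equation}\label{bal}
\Phi_n\le C\lambda_n^{\theta_0\delta}\ \mbox{ for all $n$},\qquad\mbox{or}\qquad s<0.
\end{equation}

\begin{theorem}\label{main}
Assume $(H_1)$, $(H_2)$, $(H_3)$ and (\ref{bal}).

\smallskip
\textbf{A.} For every $t\in(0,1]$ and $x\in\R^d$, the measure $P_t(x,\cdot)$ is absolutely continuous. If $f$ is bounded and measurable, then $P_tf\in C^\infty$. For every $\alpha$ and $\varepsilon>0$ there exist $C,\eta$ such that
$$
|\partial^\alpha P_tf(x)|\le Ct^{-\Theta|\alpha|-\varepsilon}\psi_\eta(x)\|f\|_\infty .
$$

\textbf{B.} Assume also $(H_4)$ and that, for some $K>0$,
\begin{equation}\label{poly}
\sup_n\varepsilon_n^K\Lambda_{n+1}<\infty.
\end{equation}
Then $P_t(x,dy)=p_t(x,y)dy$ with $p_t\in C^\infty(\R^d\times\R^d)$. For all $\alpha,\beta$, $\kappa\ge0$ and $\varepsilon>0$ there exist $C,\eta$ such that, for $t\in(0,1]$ and $x,y\in\R^d$,
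\begin{equation}\label{est}
|\partial_x^\alpha\partial_y^\beta p_t(x,y)|\le C\,t^{-\Theta(|\alpha|+|\beta|+d)-\varepsilon}\,\frac{\psi_\eta(x)}{\psi_\kappa(x-y)}.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}\rm
In \cite{BC} the semigroups are strongly continuous, they and their generators map $\Sch$ into itself, and $\Lambda_n\le\Lambda_{n+1}\le\gamma\Lambda_n$. Moreover $P^n_t$ has a smooth density and, for all $q\in\N$, $\kappa\ge0$ and $p>1$,
\begin{align*}
(A_1)\quad&\|(L-L_n)f\|_{q,-\kappa,\infty}\le C\varepsilon_n\|f\|_{q+a,-\kappa,\infty},\\
(A_1^*)\quad&\|(L-L_n)^*f\|_{q,\kappa,p}\le C\varepsilon_n\|f\|_{q+a,\kappa,p},\\
(A_2)\quad&\|P^n_tf\|_{q,-\kappa,\infty}\le C\Lambda_n\|f\|_{q+b,-\kappa,\infty},\\
(A_2^*)\quad&\|P^{*,n}_tf\|_{q,\kappa,p}\le C\Lambda_n\|f\|_{q+b,\kappa,p},\\
(A_3)\quad&|\partial^\alpha_x\partial^\beta_yp^n_t(x,y)|\le C(\lambda_nt)^{-\theta_0(q+\theta_1)}\frac{\psi_{\pi(q,\kappa)}(x)}{\psi_\kappa(x-y)},\qquad|\alpha|+|\beta|\le q,\\
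(A_4)\quad&\|P_tf\|_{q,-\kappa,\infty}\le C\|f\|_{q,-\kappa,\infty},\\
(A_5)\quad&P_t\psi_\kappa\le C\psi_{\bar\kappa}\quad\mbox{for some }\bar\kappa\ge\kappa.
\end{align*}
As in the proofs of \cite{BC}, we take $t\in(0,1]$, with $b$ and $\theta_1$ fixed. We call this whole set of assumptions $(\mathbf A)$.

These assumptions imply ours. The formula
$$
P_tf-P^n_tf=\int_0^tP^n_{t-u}(L-L_n)P_uf\,du,
$$
together with $(A_1)$, $(A_4)$ and $\|P^n_{t-u}\|=1$, gives $(H_1)$. Next, $(A_4)$ gives $(H_2)$, the moment bound following by monotone convergence. Integration by parts in $(A_3)$ gives $(H_3)$, and $(A_2^*)$ contains $(H_4)$. We have not used $(A_1^*)$, $(A_2)$ or $(A_5)$. Finally, (\ref{oldbal}) implies (\ref{poly}) with $K=1$, and (\ref{bal}) with $b+\delta$ in place of $\delta$. So, under the hypotheses of \cite[Theorem 2.6]{BC}, the estimate (\ref{est}) holds with
$$
\Theta=\theta_0+\frac{(\theta_0a-1)_+}{b+\delta}.
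$$
\end{remark}

For the endpoint result we replace $(H_3)$ and $(H_4)$ by versions without loss.

\begin{assumption}\label{exact}
Condition $(H_4)$ holds with $p=1$, $b=0$ and $\Lambda_n=1$. Moreover, one of the following two estimates holds:
\begin{equation}\label{grad}
\|P^n_t(\nabla f)\|_\infty\le \frac{C\|f\|_\infty}{(\lambda_nt)^{\theta_0}}
\qquad\mbox{or}\qquad
\|\nabla P^n_tf\|_\infty\le \frac{C\|f\|_\infty}{(\lambda_nt)^{\theta_0}}.
\end{equation}
\end{assumption}

These estimates also extend to $f\in C_b^\infty$, the second one as a Lipschitz bound.

\begin{theorem}\label{endpoint}
Assume $(H_1)$, $(H_2)$ and Assumption \ref{exact}. Let $t\in(0,1]$.

\smallskip
\textbf{A.} If (\ref{bal}) holds, then $P_t$ has a density $p_t\in C^\infty(\R^d\times\R^d)$, and (\ref{est}) holds with $\varepsilon=0$.

\smallskip
\textbf{B.} If $s>0$ and $\Phi_n(\log\lambda_n^{-1})^s\to0$, then $P_t$ has a density $p_t\in C^\infty(\R^d\times\R^d)$. For all $\alpha,\beta,\kappa$ there is $\eta$ such that $|\partial_x^\alpha\partial_y^\beta p_t(x,y)|\le C_t\psi_\eta(x)/\psi_\kappa(x-y)$.

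\smallskip
\textbf{C.} If $s>0$ and $\Phi_n(\log\log\lambda_n^{-1})^s\to0$, then $P_t(x,\cdot)$ has a density for every $x$, and $x\mapsto p_t(x,\cdot)\in L^1$ is uniformly continuous.
\end{theorem}

The last two theorems show that these results are optimal.

\begin{theorem}\label{sharp}
Let $d\ge1$, $\theta_0\ge\frac12$ and $a\in\N$ with $s>0$. Let $\delta>0$, and let $F\ge1$ be a nondecreasing function with $\log F(u)=o(\log u)$ as $u\to\infty$. For each of the following statements, there are convolution semigroups satisfying $(\mathbf A)$, with $b=0$ and $\Lambda_n=1$, for which the statement is true.

\smallskip
\textbf{A.} Condition (\ref{bal}) holds and, for every $\beta$, $t^{\Theta(|\beta|+d)}\|\partial^\beta p_t(0,\cdot)\|_\infty\to\infty$ as $t\to0$.

\smallskip
\textbf{B.} $\Phi_n\le1/F(\lambda_n^{-1})$, and $P_t(0,\cdot)$ is singular for every $t>0$.

\smallskip
\textbf{C.} Assumption \ref{exact} and (\ref{bal}) hold and, for every $\beta$,
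$$
\liminf_{t\to0}t^{\Theta(|\beta|+d)}\|\partial^\beta p_t(0,\cdot)\|_\infty>0.
$$

\textbf{D.} Assumption \ref{exact} holds, $\Phi_n=O((\log\lambda_n^{-1})^{-s})$, and $P_t(0,\cdot)$ has no $C^\infty$ density for any $t>0$.

\smallskip
\textbf{E.} Assumption \ref{exact} holds, $\Phi_n=O((\log\log\lambda_n^{-1})^{-s})$, and $P_t(0,\cdot)$ is singular for small $t>0$.
\end{theorem}

An example with $b=0$ satisfies $(\mathbf A)$ for every $b$. So the exponent in Remark \ref{compare} is optimal for every $b$ as well.

\begin{theorem}\label{cascade}
Let $d=1$, $\theta_0=2$, $a\ge2$, $b=0$, $\delta>0$, $\lambda_0<1$ and $\varepsilon_n=\lambda_n^{\theta_0(a+\delta)}$. Suppose that $\Lambda_n\le\Lambda_{n+1}\le\gamma\Lambda_n$ and that $\varepsilon_n^K\Lambda_n\to\infty$ for every $K$. Then there are semigroups satisfying $(\mathbf A)$ with these sequences such that $P_t(0,\cdot)$ has no $C^\infty$ density for any $t\in(0,1]$.
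\end{theorem}

One may take, for instance, $\lambda_n=1/(n+2)$ and $\Lambda_n=2^n$.

\section{Regularity results}\label{sect:reg}

We first reduce the density estimates to the decay of $P_t\varphi_j^y$ in $j$. We then prove a weak decay over one time step and improve it by iteration.

\subsection{A regularity criterion based on dyadic blocks}

\begin{lemma}\label{criterion}
Assume $(H_2)$ and let $t\in(0,1]$, $J\in\N$. Suppose that for every $M\in\N$ there exist $C_M,\eta_M\ge0$ such that
\begin{equation}\label{crit}
|P_t\varphi_j^y(x)|\le C_M2^{jd}2^{-M(j-J)}\psi_{\eta_M}(x),\qquad j>J,\quad x,y\in\R^d.
\end{equation}
Then $P_t(x,dy)=p_t(x,y)dy$ with $p_t\in C^\infty(\R^d\times\R^d)$ and, for all $\alpha,\beta$ and $\kappa\ge0$,
$$
|\partial_x^\alpha\partial_y^\beta p_t(x,y)|\le C2^{J(|\alpha|+|\beta|+d)}\frac{\psi_\eta(x)}{\psi_\kappa(x-y)}.
$$
The constants $C,\eta$ depend on $t$ and $J$ only through $(C_M,\eta_M)_M$.
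\end{lemma}

\textbf{Proof.} Let $\tilde\varphi_J=\chi_J$ and $\tilde\varphi_j=\varphi_j$ for $j>J$. For $i,j\ge J$ define
$$
k_{ij}(x,y)=(\tilde\varphi_i*P_t\tilde\varphi_j^y)(x).
$$
Then $2^{-jd}|k_{ij}(x,y)|$ is bounded by a constant times each of
$$
2^{-3M(j-J)}\psi_{\eta_{3M}}(x),\qquad 2^{-3M(i-j)_+},\qquad\frac{\psi_{3\kappa}(x)}{\psi_{3\kappa}(y)}.
$$
The first bound is trivial for $j=J$, and follows from (\ref{crit}) and (\ref{D1}) for $j>J$. The second is trivial for $i\le j$. For $i>j$ it follows from (\ref{D2}) and $(H_2)$ with $q=3M$, since $\|\tilde\varphi_j\|_{q,\infty}\le C2^{j(q+d)}$. For the third we use
$$
|\tilde\varphi_j(z-y)|\le C2^{jd}\psi_{-3\kappa}(z-y)\le C2^{jd}\psi_{3\kappa}(z)/\psi_{3\kappa}(y),
$$
then the moment bound in $(H_2)$ and (\ref{D1}).

We take the geometric mean of the three bounds. The function $k_{ij}$ is unchanged by convolution with $\chi_{i+1}$ in $x$ and with $\chi_{j+1}$ in $y$. So (\ref{D1}) gives, for some $\eta$,
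$$
|\partial_x^\alpha\partial_y^\beta k_{ij}(x,y)|\le C2^{i|\alpha|+j(|\beta|+d)}2^{-M(i\vee j-J)}\frac{\psi_\eta(x)}{\psi_\kappa(y)}.
$$
Choose $M>|\alpha|+|\beta|+d$. Then $p_t=\sum_{i,j\ge J}k_{ij}$ is smooth, and by (\ref{peetre}) it satisfies the stated bound. For $f\in C_c^\infty$,
$$
\sum_{J\le i,j\le N}\int k_{ij}(x,y)f(y)dy=S_NP_tS_Nf(x).
$$
The right-hand side converges uniformly to $P_tf(x)$, by (\ref{D2}) and $(H_2)$. So $p_t(x,\cdot)$ is the density of $P_t(x,\cdot)$ for every $x$. $\square$

\subsection{One-step estimates}

For $j\ge1$ and $\tau\in(0,1]$ we write
$$
z_n=2^j(\lambda_n\tau)^{\theta_0},\qquad \mathcal E_n=\tau\varepsilon_n2^{ja}=z_n^a\,\Phi_n\tau^{-s}.
$$
The number $z_n$ compares the frequency $2^j$ with the smoothing scale of $P^n_\tau$. The number $\mathcal E_n$ measures the error at this frequency: by $(H_1)$ and (\ref{D1}),
\begin{equation}\label{error}
\|(P_\tau-P^n_\tau)\Pi_j\|\le C\mathcal E_n.
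\end{equation}

\begin{lemma}\label{choice}
If $1\le A\le z_0$, there is $n$ such that $A\le z_n\le\gamma^{\theta_0}A$. For this $n$ we have $\mathcal E_n\le CA^a\Phi_n\tau^{-s}$. If $s\ge0$ and (\ref{bal}) holds, then also
$$
\mathcal E_n\le CA^{a+\delta}(2^j\tau^\Theta)^{-\delta}.
$$
The constants do not depend on $A$.
\end{lemma}

\textbf{Proof.} Take the largest $n$ with $z_n\ge A$ and use $\lambda_n\le\gamma\lambda_{n+1}$. For the last bound, note that $\Phi_n\le C\lambda_n^{\theta_0\delta}=Cz_n^\delta2^{-j\delta}\tau^{-\theta_0\delta}$ and $\theta_0\delta+s=\Theta\delta$. $\square$

\begin{lemma}\label{onestep}
Assume $(H_1)$--$(H_3)$ and (\ref{bal}). For every $\Theta'>\Theta$ there exist $C,c,\pi>0$ such that
$$
|P_\tau H_j|1\le C2^{-cj}\psi_\pi\qquad\mbox{whenever }\tau\in(0,1]\mbox{ and }2^j\tau^{\Theta'}\ge1.
$$
Consequently, for these $\tau,j$ and every $\eta\ge0$,
\begin{equation}\label{weighted}
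|P_\tau H_j|\psi_\eta\le C_\eta2^{-cj/2}\psi_{\eta+\pi/2}.
\end{equation}
\end{lemma}

\textbf{Proof.} The statement becomes stronger as $\Theta'$ decreases, so we may assume that $\zeta=1-\Theta/\Theta'$ is small. If $z_n\ge1$, then $(\lambda_n\tau)^{-\theta_0\theta_1}\le2^{j\theta_1}$. In this case (\ref{D3}), $(H_3)$ and (\ref{error}) give, for every $q$,
\begin{equation}\label{split}
|P_\tau\Pi_j|1\le C_q\,2^{j\theta_1}z_n^{-q}\psi_{\pi(q)}+C\mathcal E_n.
\end{equation}
We first take $\tau=\tau_j:=2^{-j/\Theta'}$ with $j$ large. Then $2^j\tau^\Theta=2^{j\zeta}$, and $z_0\ge\lambda_0^{\theta_0}2^{j\zeta}$ because $\Theta\ge\theta_0$.

If $s\ge0$, we apply Lemma \ref{choice} with $A=2^{j\zeta\delta/(2a+2\delta)}$ and obtain $\mathcal E_n\le C2^{-j\zeta\delta/2}$. If $s<0$, we take $n=0$ and $\zeta<-s$, so that $\mathcal E_0=\varepsilon_02^{j(s+\zeta)/\theta_0}$ decays geometrically. In both cases $z_n$ grows at least geometrically in $j$. Choosing $q$ large in (\ref{split}), we get
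\begin{equation}\label{block}
|P_{\tau}\Pi_j|1\le C2^{-cj}\psi_\pi
\end{equation}
for $\tau=\tau_j$. For bounded $j$ this estimate is trivial. It extends to $\tau\in[\tau_j,1]$, since $P_\tau=P_{\tau-\tau_j}P_{\tau_j}$ and $P_{\tau-\tau_j}\psi_\pi\le C\psi_\pi$.

For bounded continuous $f$, we have $P_\tau H_jf=\sum_{k>j}P_\tau\Pi_kf$ pointwise. Such functions determine the total variation, so summing (\ref{block}) proves the first assertion. Finally $|P_\tau H_j|\psi_{2\eta}\le C\psi_{2\eta}$ by $(H_2)$ and (\ref{D1}), and (\ref{weighted}) follows from the Cauchy--Schwarz inequality. $\square$

\medskip
The next lemma is the only place where $b$ and $\Lambda_n$ enter the proof of Theorem \ref{main}.

\begin{lemma}\label{adjoint}
Assume $(H_1)$, $(H_4)$ and (\ref{poly}). For every $\zeta\in(0,1)$ and $M\in\N$ there is $C$ such that
$$
\|S_iP_t\varphi_j^y\|_\infty\le C2^{-Mj},\qquad 0\le i\le(1-\zeta)j,\quad t\in(0,1],\quad y\in\R^d.
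$$
\end{lemma}

\textbf{Proof.} Let $n$ be the smallest index with $\varepsilon_n\le2^{-j(M+a+d)}$. By $(H_1)$,
$$
\|S_i(P_t-P^n_t)\varphi_j^y\|_\infty\le C\varepsilon_n2^{j(a+d)}\le C2^{-Mj}.
$$
By (\ref{poly}) and the minimality of $n$, we have $\Lambda_n\le C2^{jK(M+a+d)}$. This is also true if $n=0$. Let $p_*$ be the conjugate of $p$. By (\ref{D2}) and $(H_4)$,
\begin{align*}
|S_iP^n_t\varphi_j^y(x)|=|\langle\Pi_jP_t^{*,n}\chi_i^x,\chi_{j+1}^y\rangle|
&\le C_q2^{-jq}\Lambda_n\|\chi_i\|_{q+b,p}\|\chi_{j+1}\|_{p_*}\\
&\le C_q\Lambda_n2^{j(b+d-\zeta q)}.
\end{align*}
For $q$ large enough this is at most $C2^{-Mj}$. $\square$

\medskip
Under Assumption \ref{exact} we have the following more precise estimates.

\begin{lemma}\label{exactstep}
Assume $(H_1)$, $(H_2)$ and Assumption \ref{exact}. For $\tau\in(0,1]$ and $q,j,k,n\in\N$,
\begin{align}
\|\Pi_kP_\tau\Pi_j\|&\le C_q2^{-q|j-k|},\label{diag}\\
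\|P_\tau\Pi_j\|^2&\le C(z_n^{-1}+\mathcal E_n)\qquad(j\ge1).\label{small}
\end{align}
\end{lemma}

\textbf{Proof.} For $k\ge j$, (\ref{diag}) follows from (\ref{D2}), $(H_2)$ and (\ref{D1}). For $k<j$ we write
$$
|\Pi_kP^n_\tau\Pi_jf(x)|=|\langle\Pi_jP_\tau^{*,n}\varphi_k^x,f\rangle|\le C2^{-jq}\|\varphi_k\|_{q,1}\|f\|_\infty\le C2^{-q(j-k)}\|f\|_\infty
$$
and let $n\to\infty$, using (\ref{error}).

The first estimate in (\ref{grad}) and (\ref{D3}) give $\|P^n_\tau\Pi_j\|\le Cz_n^{-1}$. The second one and (\ref{D2}) give $\|\Pi_kP^n_\tau\Pi_j\|\le C2^{j-k}z_n^{-1}$. So in both cases, by (\ref{error}),
$$
\|\Pi_kP_\tau\Pi_j\|\le C2^{|j-k|}(z_n^{-1}+\mathcal E_n).
$$
Take the geometric mean with (\ref{diag}) for $q=3$ and sum over $k$. This gives (\ref{small}), because $P_\tau\Pi_jf\in C_b^\infty$ is the uniform sum of its dyadic blocks. $\square$

\subsection{Two iteration lemmas}

In the first lemma the number of steps does not depend on the frequency. This is why weights can be allowed.

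\begin{lemma}\label{iter1}
Assume $(H_1)$--$(H_3)$ and (\ref{bal}). For every $\Theta'>\Theta$ and $M\ge1$ there exist $C,\eta$ such that
$$
|H_iP_t|1\le C2^{-Mi}\psi_\eta\qquad\mbox{whenever }t\in(0,1]\mbox{ and }2^it^{\Theta'}\ge1.
$$
\end{lemma}

\textbf{Proof.} Choose $\zeta\in(0,1)$ and $\Theta''$ with $\Theta<\Theta''<(1-\zeta)\Theta'$. Let $c,\pi$ be given by Lemma \ref{onestep} for $\Theta''$, and fix an integer $m$ with $mc(1-\zeta)\ge2M$. Put
$$
\tau=t/m,\qquad h=\lfloor\zeta i/m\rfloor,\qquad i_l=i-lh\quad(0\le l\le m).
$$
Then $i_l\ge(1-\zeta)i$. The assertion is trivial for bounded $i$, so we may suppose that
$$
2^{i_l}\tau^{\Theta''}\ge m^{-\Theta''}2^{i(1-\zeta-\Theta''/\Theta')}\ge1.
$$
Define $R_0=H_i$ and $R_l=R_{l-1}P_\tau H_{i_l}$. Since $R_{l-1}P_\tau=R_l+R_{l-1}P_\tau S_{i_l}$,
$$
H_iP_t=R_m+\sum_{l=1}^mR_{l-1}P_\tau S_{i_l}P_{(m-l)\tau}.
$$
Applying (\ref{weighted}) $m$ times and then (\ref{D1}), we obtain
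$$
|R_m|1\le C2^{-mc(1-\zeta)i/2}\psi_{m\pi/2}\le C2^{-Mi}\psi_{m\pi/2}.
$$
The $l$-th term of the sum contains the factor $H_{i_{l-1}}P_\tau S_{i_l}$. By (\ref{D2}), $(H_2)$ and (\ref{D1}), this factor has norm at most $C_q2^{-qh}$. The other factors have bounded norm. It remains to take $q\ge mM/\zeta$. $\square$

\medskip
In the second lemma the number of steps is arbitrary.

\begin{lemma}\label{iter2}
Assume (\ref{diag}). For every integer $q\ge1$ there is $\vartheta_q>0$ with the following property. Let $\tau\in(0,1]$ and $I\in\N$ be such that $\|P_\tau\Pi_j\|\le\vartheta_q$ for all $j\ge I$. Then
$$
\|P_t\Pi_j\|\le C\big(2^{-t/\tau}+2^{-q(j-I)}\big),\qquad t\ge0,\quad j\in\N.
$$
\end{lemma}

\textbf{Proof.} Let $C_0=\sup_j\|\Pi_j\|$ and
$$
u_j(m)=\|P_{m\tau}\Pi_j\|,\qquad v_j(m)=C_0\big(2^{-m}+2^{-q(j-I)}\big).
$$
We prove by induction on $m$ that $u_j(m)\le v_j(m)$ for all $j$. This is clear if $m=0$ or $j<I$.

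Let $j\ge I$. With $\Pi_{-1}=0$ we have $\Pi_k=(\Pi_{k-1}+\Pi_k+\Pi_{k+1})\Pi_k$. Hence
$$
u_j(m+1)\le\sum_{k\ge0}\big(u_{k-1}(m)+u_k(m)+u_{k+1}(m)\big)\|\Pi_kP_\tau\Pi_j\|.
$$
We use the induction hypothesis, the inequality $v_k(m)\le2^{q|j-k|}v_j(m)$ and (\ref{diag}). This gives
$$
u_j(m+1)\le3\cdot2^q\,v_j(m)\sum_{l\in\mathbb Z}2^{q|l|}\min\big(C_0\vartheta_q,\,C_{q+1}2^{-(q+1)|l|}\big).
$$
By dominated convergence, the series tends to $0$ with $\vartheta_q$. For $\vartheta_q$ small we get $u_j(m+1)\le\frac12v_j(m)\le v_j(m+1)$, which completes the induction.

Since $P_t$ is a contraction, $\|P_t\Pi_j\|$ is nonincreasing in $t$. We conclude by taking $m=\lfloor t/\tau\rfloor$. $\square$

\section{Proofs of the main results}\label{sect:proofs}

\subsection{The transfer theorems}

\textbf{Proof of Theorem \ref{main}.} Fix $\Theta'>\Theta$.

\smallskip
\textbf{A.} By Lemma \ref{onestep}, the absolutely continuous measures $P_tS_j(x,\cdot)$ converge to $P_t(x,\cdot)$ in total variation. So $P_t(x,\cdot)$ has a density.

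Let $J=\lceil\Theta'\log_2t^{-1}\rceil$. By Lemma \ref{iter1}, $P_tf=S_JP_tf+\sum_{i>J}\Pi_iP_tf$ pointwise. For $i>J$ we have $\Pi_i=S_{i+1}(H_{i-1}-H_i)$. So the same lemma and (\ref{D1}) give
$$
|\partial^\alpha\Pi_iP_tf|\le C2^{i(|\alpha|-M)}\psi_\eta\|f\|_\infty,\qquad|\partial^\alpha S_JP_tf|\le C2^{J|\alpha|}\|f\|_\infty.
$$
We take $M>|\alpha|$, sum over $i$, and choose $\Theta'$ close to $\Theta$.

\smallskip
\textbf{B.} Fix $\zeta\in(0,1)$ and let $J=\lceil(1+\Theta'\log_2t^{-1})/(1-\zeta)\rceil$. For $j>J$, the integer $i=\lfloor(1-\zeta)j\rfloor$ satisfies $2^it^{\Theta'}\ge1$. We write
$$
P_t\varphi_j^y=H_iP_t\varphi_j^y+S_iP_t\varphi_j^y.
$$
By Lemma \ref{iter1}, the first term is bounded by $C2^{jd}2^{-M(1-\zeta)j}\psi_\eta$. By Lemma \ref{adjoint}, the second is bounded by $C2^{-Mj}$. As $M$ is arbitrary, (\ref{crit}) holds with constants independent of $t$. Moreover $2^J\le Ct^{-\Theta'/(1-\zeta)}$. Lemma \ref{criterion} gives (\ref{est}) once $\Theta'/(1-\zeta)$ is close enough to $\Theta$. $\square$

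\medskip
\textbf{Proof of Theorem \ref{endpoint}.} Suppose that $\tau_j\downarrow0$, and that $\tau_j\le1$ and $\|P_{\tau_j}\Pi_j\|\le\vartheta_q$ for $j\ge j_0$. Since $\|P_\tau\Pi_j\|$ is nonincreasing in $\tau$, Lemma \ref{iter2} gives
\begin{equation}\label{key}
\|P_t\Pi_j\|\le C\big(2^{-t/\tau_I}+2^{-q(j-I)}\big)\qquad\mbox{for every }I\ge j_0.
\end{equation}
We also note that $\varphi_j^y=\Pi_j\chi_{j+1}^y$, so
\begin{equation}\label{toker}
\|P_t\varphi_j^y\|_\infty\le C2^{jd}\|P_t\Pi_j\|.
\end{equation}

\textbf{A.} Fix $q$ and let $\tau_j=B2^{-j/\Theta}$, where $j$ is so large that $\tau_j\le1$. Then $z_0\ge(\lambda_0B)^{\theta_0}$. If $s\ge0$ and $1\le A\le(\lambda_0B)^{\theta_0}$, then (\ref{small}) and Lemma \ref{choice} give
$$
\|P_{\tau_j}\Pi_j\|^2\le C\big(A^{-1}+A^{a+\delta}B^{-\Theta\delta}\big).
$$
We choose first $A$ and then $B$ large. If $s<0$, we take $n=0$ in (\ref{small}), obtain the bound $C(B^{-\theta_0}+B2^{js/\theta_0})$, and choose $B$ large. In both cases (\ref{key}) holds, with $B$ and $j_0$ depending on $q$ but not on $t$.

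Let $J=\lceil\Theta\log_2t^{-1}\rceil$. For $j\ge J+2j_0$ take $I=\lceil(j+J)/2\rceil$. Then $t/\tau_I\ge B^{-1}2^{(j-J)/(2\Theta)}$, and (\ref{key}) gives
$$
\|P_t\Pi_j\|\le C_q2^{-q(j-J)/2}.
$$
This bound is trivial for $J<j<J+2j_0$. Now (\ref{toker}) and Lemma \ref{criterion} prove \textbf{A}.

\smallskip
\textbf{B.} Fix $t$ and $q$, and let $\tau_j=t/(qj)$. For fixed $A$ and large $j$, Lemma \ref{choice} provides $n=n(j)$ such that $\lambda_n$ is of order $2^{-j/\theta_0}/\tau_j$. So $n(j)\to\infty$ and $\log\lambda_n^{-1}$ is of order $j$. The hypothesis gives $\Phi_n\tau_j^{-s}\to0$. By (\ref{small}),
$$
\limsup_{j\to\infty}\|P_{\tau_j}\Pi_j\|^2\le C/A.
$$
Since $A$ is arbitrary, (\ref{key}) applies. With $I=\lceil j/2\rceil$ it gives $\|P_t\Pi_j\|\le C_{q,t}2^{-qj/2}$. We conclude by (\ref{toker}) and Lemma \ref{criterion} with $J=0$.

\smallskip
\textbf{C.} We argue in the same way with $q=1$ and $\tau_j=t/(2\log_2j)$. Now $\log\log\lambda_{n(j)}^{-1}$ is of order $\log j$, so again $\Phi_n\tau_j^{-s}\to0$. With $I=\lceil j/2\rceil$, (\ref{key}) gives $\|P_t\Pi_j\|\le C_tj^{-2}$. Hence $\|P_t-P_tS_j\|\to0$. Each measure $P_tS_j(x,\cdot)$ is absolutely continuous. By $(H_2)$ and (\ref{D1}), it is also Lipschitz in $x$ for the total variation norm. The assertion follows. $\square$

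\subsection{Optimality of the exponent and of the balance}

\textbf{Proof of Theorem \ref{sharp}.} We construct the semigroups on $\R$. On $\R^d$ we take the product of $d$ independent copies.

\smallskip
\textbf{Step 1: the construction.} Let $\nu=1/\theta_0$, so that $0<\nu\le2$ and $\nu<a$. Put
$$
E_kf(x)=\tfrac12\big(f(x+2^{-k})+f(x-2^{-k})\big)-f(x).
$$
Let $(w_k)_{k\ge0}$ be positive numbers with $w_{k+1}\ge w_k$ and $\sup_kw_{k+1}/w_k<2^\nu$. We define
$$
L=\sum_{k\ge0}w_kE_k,\qquad\lambda_n=w_n2^{-n\nu},\qquad\varepsilon_n=w_n2^{-na}.
$$
Both sequences decrease at least geometrically, $\lambda_n\le2^\nu\lambda_{n+1}$, and
\begin{equation}\label{Phiw}
\Phi_n=w_n^{-s}.
\end{equation}
The Fourier transform of $P_t(0,\cdot)$ is $e^{-t\omega}$, where $\omega(\xi)=\sum_kw_k(1-\cos2^{-k}\xi)$.

Let $G_n=4^{-n}\partial^2$ if $\nu=2$, and $G_n=\sum_{k\ge n}2^{(k-n)\nu}E_k$ if $\nu<2$. Let $c_0,\dots,c_{a-1}$ solve the Vandermonde system
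$$
\sum_{l=0}^{a-1}c_l4^{-lm}=G_0(x^{2m})(0),\qquad1\le m\le a,
$$
and put $D_n=G_n-\sum_{l<a}c_lE_{n+l}$. By symmetry and translation invariance, $D_0$ annihilates the polynomials of degree at most $2a$. The operator $D_n$ is $D_0$ rescaled by $2^{-n}$. Since $a>\nu$, Taylor's formula provides a finite signed measure $\varrho$ on $[-1,1]$ such that
\begin{equation}\label{Dn}
D_nf(x)=2^{-na}\int f^{(a)}(x+2^{-n}z)\varrho(dz).
\end{equation}
Fix $c_*\in(0,\frac12]$ with $c_*\max_l|c_l|\le\frac12$ and $c_*\lambda_0\le1$, and set
$$
L_n=L+c_*w_nD_n.
$$
We have $w_n\le w_{n+l}$, and $\lambda_n2^{k\nu}\le w_k$ for $k<n$. Therefore
\begin{equation}\label{Ln}
L_n=c_*\lambda_nG_0+\sum_{k\ge0}w^n_kE_k\qquad\mbox{with }0\le w^n_k\le2w_k.
\end{equation}

\textbf{Step 2: the assumptions.} The operators $L$ and $L_n$ generate symmetric L\'evy processes. Their jumps are bounded by $1$ and their variances are uniformly bounded for $t\le1$, so all their moments are uniformly bounded. This gives $(A_2)$, $(A_2^*)$, $(A_4)$, $(A_5)$ and the invariance of $\Sch$, with $b=0$ and $\Lambda_n=1$. It also gives $(H_4)$ for $p=1$. Formula (\ref{Dn}) gives $(A_1)$ and $(A_1^*)$.

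By (\ref{Ln}), $P^n_t(0,\cdot)$ is the convolution of the density of $e^{c_*\lambda_ntG_0}$ with a probability measure whose moments are uniformly bounded. So Lemma \ref{gu} gives (\ref{grad}), and $(A_3)$ with $\theta_1=d$ and $\pi=0$. Thus $(\mathbf A)$ and Assumption \ref{exact} hold.

We need one more observation. Let $m_n\ge1$ with $\log m_n=o(n)$. Then $m_n^{q+d}\le C_q(m_n\lambda_n)^{-1}$ for every $q$. Hence
\begin{equation}\label{slack}
\mbox{$(A_3)$ also holds with $m_n\lambda_n$ in place of $\lambda_n$ and $\theta_1=d+1$.}
\end{equation}

\textbf{Step 3: proof of A and C.} Suppose that $\inf_kw_{k+1}/w_k>1$. For $|\xi|\le2^{j+1}$,
$$
\omega(\xi)\le2\sum_{k\le j}w_k+C\sum_{k>j}w_k4^{j-k}\le Cw_j.
$$
For small $t$, let $j$ be the largest integer with $tw_j\le1$. By Plancherel's formula in $\R^d$,
$$
\langle\partial^\beta p_t(0,\cdot),\partial^\beta\chi_j\rangle=\frac1{(2\pi)^d}\int(\xi^\beta)^2e^{-t\sum_i\omega(\xi_i)}\hat\chi(2^{-j}\xi)d\xi\ge c2^{j(2|\beta|+d)}.
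$$
Since $\|\partial^\beta\chi_j\|_1\le C2^{j|\beta|}$, we get $\|\partial^\beta p_t(0,\cdot)\|_\infty\ge c2^{j(|\beta|+d)}$.

For \textbf{C}, take $w_k=2^{k/\Theta}$. Then $\Phi_n=\lambda_n^{\theta_0\delta}$ by (\ref{Phiw}) and (\ref{param}), and $2^{j+1}>t^{-\Theta}$.

For \textbf{A}, take $w_k=2^{k/\Theta}/(k+k_0)$ with $k_0$ large, and multiply both $\lambda_n$ and $\varepsilon_n$ by $m_n=n+k_0$. By (\ref{slack}), $(\mathbf A)$ still holds. The new sequences are those of case \textbf{C}, so (\ref{bal}) holds. But now $2^{j+1}t^\Theta>(j+1+k_0)^\Theta\to\infty$ as $t\to0$.

\smallskip
\textbf{Step 4: proof of D.} For all the weights of Step 1,
\begin{equation}\label{resonance}
\omega(2\pi2^k)=\sum_{i>k}w_i\big(1-\cos(2\pi2^{k-i})\big)\le C_1w_k.
\end{equation}
Since $\omega(\xi+\xi')\le2\omega(\xi)+2\omega(\xi')$, we have $\omega(\xi)\le Cw_k$ for $|\xi-2\pi2^k|\le1$. Take $w_k=k+k_0$ with $k_0$ large. By (\ref{Phiw}), $\Phi_n$ is of order $(\log\lambda_n^{-1})^{-s}$. By Lemma \ref{notsmooth}, $P_t(0,\cdot)$ has no smooth density. The same is true for the $d$-fold product, as one sees by integrating the other variables against a test function.

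\smallskip
\textbf{Step 5: proof of B and E.} For \textbf{E}, take $w_k=\log(k+k_0)$ with $k_0$ large, and $t\le1/(4C_1)$. Then $\Phi_n$ has the required order.

For \textbf{B}, take $w_k=1$ and any $t>0$. Let $\log m_n$ be the least concave majorant of the sequence $\log F(2^{n\nu})$. It is nondecreasing and $o(n)$, and its increments tend to $0$. We replace $\lambda_n$ by $m_n\lambda_n$, and discard finitely many $n$ so that the new sequence decreases. By (\ref{slack}), $(\mathbf A)$ still holds. The new value of $\Phi_n$ is
$$
m_n^{-\theta_0a}\le1/F(2^{n\nu})\le1/F\big((m_n\lambda_n)^{-1}\big).
$$

It remains to prove singularity in these two cases. The measure $P_t(0,\cdot)$ is the law of $X=\sum_k2^{-k}Y_k$, where the $Y_k$ are independent, symmetric and integer valued, with variance $tw_k$. Let $f_k(x)=\cos(2\pi2^kx)$ and $Z_N=\sum_{k=1}^Nf_k$. By (\ref{resonance}),
$$
\E Z_N(X)\ge Ne^{-C_1tw_N}\ge c_tN^{3/4}.
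$$
The variable $f_l(X)$ depends only on $(Y_i)_{i>l}$. For $k\le l$, replacing these $Y_i$ by $0$ changes $f_k(X)$ by at most $C2^{k-l}\sqrt{tw_l}$ in $L^2$, and makes it independent of $f_l(X)$. So the covariance of $f_k(X)$ and $f_l(X)$ satisfies the same bound, and ${\rm Var}\,Z_N(X)\le C_tN\sqrt{w_N}$. By Chebyshev's inequality, ${\mathbb P}(Z_N(X)>N^{2/3})\to1$.

On the other hand, $Z_N$ is $1$-periodic and $\int_0^1Z_N^2=N/2$. So $\{Z_N>N^{2/3}\}$ has Lebesgue measure at most $N^{-1/3}$ in each unit interval. Hence the law of $X$ is singular, and so is its $d$-fold product. $\square$

\subsection{Necessity of the growth condition}

The example is a jump process whose adjoint moves part of the frequency $2^k$ to the frequency $2^{k+1}$, at a rate comparable to the damping.

\medskip
\textbf{Proof of Theorem \ref{cascade}. Step 1: a family of generators.} Take an even $h\in\Sch(\R)$ such that $h\ge0$, $\hat h\ge0$, $\hat h(0)=1$ and $\hat h$ is supported in $[-\frac1{10},\frac1{10}]$. The square of the inverse Fourier transform of a small even nonnegative bump, suitably normalized, will do. Let $h_k=2^kh(2^k\cdot)$ and
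$$
Gf=\sum_{k\ge0}2^k(h_k*f-f),\qquad B_kf(x)=2^{k+1}\int h_k(x-y)\cos(2^kx-2^{k+1}y)f(y)dy.
$$
For $e_\xi(x)=e^{i\xi x}$ we have
\begin{equation}\label{shift}
B_ke_\xi=2^k\hat h(2^{-k}\xi-2)e_{\xi-2^k}+2^k\hat h(2^{-k}\xi+2)e_{\xi+2^k}.
\end{equation}
Given numbers $0\le\rho_k\le\bar\rho\le\frac12$, let $L^\rho=G+\sum_k\rho_kB_k$. Since $B_k1=0$,
$$
L^\rho f(x)=\sum_{k\ge0}2^k\int\big(f(y)-f(x)\big)h_k(x-y)\big(1+2\rho_k\cos(2^kx-2^{k+1}y)\big)dy.
$$
So $L^\rho$ satisfies the positive maximum principle.

The convolution semigroup $T_t=e^{tG}$ has exponent $g(\xi)=\sum_k2^k(1-\hat h(2^{-k}\xi))$. Splitting the sum at $2^k=10|\xi|$, we see that $g(\xi)\ge c|\xi|$ for $|\xi|\ge\frac14$, and that $|g^{(m)}(\xi)|\le C_m(1+|\xi|)^{1-m}$ for all $m\in\N$. By Fourier inversion, the $q$-th derivative of the density of $T_t$ is bounded by $Ct^{-q-1}\psi_{-\kappa}$ for $t\le1$.

\smallskip
\textbf{Step 2: the semigroup of $L^\rho$.} For an integral operator $U$ and $\kappa\ge0$ put
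$$
[U]_\kappa=\int(1+|z|)^{2\kappa}\sup_x|U(x,x+z)|\,dz.
$$
This quantity is submultiplicative. Up to a constant, it bounds $U$ and $U^*$ for the norms $\|\cdot\|_{0,\pm\kappa,p}$.

Fix a smooth even function $v$, equal to $1$ on $\{\frac12\le|\xi|\le2\}$ and supported in $\{\frac14\le|\xi|\le4\}$. Let $Q_k$ be the Fourier multiplier $v(2^{-k}\xi)$. By (\ref{shift}),
\begin{equation}\label{chain}
B_k=Q_kB_kQ_{k+1},\qquad B_{k'}T_uB_k=0\quad\mbox{unless }k'=k-1.
\end{equation}
By the bounds on $g$, there is $c>0$ such that the functions $e^{cu2^k}v(\xi)e^{-ug(2^k\xi)}$, $u\ge0$, $k\in\N$, form a bounded subset of $\Sch$. Also $(1+2^{-k}|z|)^{2\kappa}\le1+C_\kappa2^{-k}(1+|z|)^{2\kappa+1}$. After rescaling we obtain
$$
[T_uQ_k]_\kappa\le C_0(1+C_\kappa2^{-k})e^{-cu2^k},\qquad[B_k]_\kappa\le C_0(1+C_\kappa2^{-k})2^k,
$$
where $c$ and $C_0$ do not depend on $\kappa$. By (\ref{chain}), Lemma \ref{dyadic} and $a\ge2$, it follows that for all $\kappa\in\R$,
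\begin{equation}\label{Bk}
\|B_kf\|_{q,\kappa,p}+\|B_k^*f\|_{q,\kappa,p}\le C2^{-k}\|f\|_{q+a,\kappa,p}.
\end{equation}
In particular $L^\rho$ is continuous on $\Sch$.

For $0\le k\le l$ define
$$
W_{k,l}(t)=\rho_k\cdots\rho_l\int T_{u_k}B_kT_{u_{k+1}}B_{k+1}\cdots B_lT_{u_{l+1}}\,du_{k+1}\cdots du_{l+1},
$$
where all $u_i\ge0$ and $u_k=t-\sum_{i>k}u_i$. By (\ref{chain}) we may replace each $T_{u_i}$ by $T_{u_i}Q_i$. We have $\sum_i2^iu_i\ge2^kt+\sum_{i>k}2^{i-1}u_i$. We integrate $u_{k+1}$ over $[0,t]$ and the later variables over $[0,\infty)$. Since $\prod_i(1+C_\kappa2^{-i})<\infty$, we obtain
\begin{equation}\label{W}
[W_{k,l}(t)]_\kappa\le C_\kappa\Big(\frac{\bar\rho\,C_0^2}{c}\Big)^{l-k}t2^ke^{-ct2^k}\le C_\kappa2^{-(l-k)}\,t2^ke^{-ct2^k},
\end{equation}
where we now fix $\bar\rho\le c/(2C_0^2)$. The right-hand side is summable over $k\le l$, with a sum bounded uniformly in $t$. Put
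$$
P^\rho_t=T_t+\sum_{0\le k\le l}W_{k,l}(t).
$$
Since $W_{k,l}=Q_kW_{k,l}Q_{l+1}$ and $k\le l$, Lemma \ref{dyadic} gives
\begin{equation}\label{Prho}
\|P^\rho_tf\|_{q,\kappa,p}\le C\|f\|_{q,\kappa,p},\qquad t\le1,\quad\kappa\in\R,
\end{equation}
uniformly in $(\rho_k)$. So $P^\rho_t$ preserves $\Sch$. By (\ref{chain}), for $f\in\Sch$,
$$
P^\rho_tf=T_tf+\int_0^tT_{t-u}(L^\rho-G)P^\rho_uf\,du.
$$
Hence $\partial_tP^\rho_tf=L^\rho P^\rho_tf$ in $\Sch$. By the positive maximum principle, this equation has a unique solution and preserves positivity. Moreover $P^\rho_t1=1$. So $(P^\rho_t)$ is a Markov semigroup, strongly continuous on $C_0(\R)$, whose generator equals $L^\rho$ on $\Sch$.

\smallskip
\textbf{Step 3: the assumptions.} Let $\sigma=2(a+\delta)$. Put $\rho_k=\bar\rho\,2^{-\sigma k}$ if $k\in\{1,2,4,8,\dots\}$, and $\rho_k=\bar\rho$ otherwise. Given $n$, define $r>0$ by $2^{-r}=\lambda_n^2$, so that $\varepsilon_n=2^{-\sigma r/2}$. Put $\rho^n_k=0$ if $k\ge\sigma r$, or if $k$ is a power of $2$ larger than $r/2$. Put $\rho^n_k=\rho_k$ otherwise. We take $P_t=P^\rho_t$ and $P^n_t=P_t^{\rho^n}$.

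Conditions $(A_2)$, $(A_4)$ and $(A_5)$ follow from (\ref{Prho}). Since $\sum_k2^{-k}|\rho_k-\rho^n_k|\le C\varepsilon_n$, conditions $(A_1)$ and $(A_1^*)$ follow from (\ref{Bk}).

Only terms with $l<\sigma r$ occur in $P^n_t$. So (\ref{W}) and Lemma \ref{dyadic} give
$$
\|P_t^{*,n}f\|_{q,\kappa,p}\le C2^{\sigma rq}\|f\|_{q,\kappa,p}.
$$
This proves $(A_2^*)$, because $2^{\sigma rq}=\varepsilon_n^{-2q}\le C_q\Lambda_n$.

Every nonzero term of $P^n_t$ also satisfies $l\le\max(r,2k)$. Indeed, for $l\ge1$ the interval $(l/2,l]$ contains a power of $2$, and this power must be smaller than $k$ or at most $r/2$. For $|\alpha|+|\beta|\le q$, the identity $W_{k,l}=Q_kW_{k,l}Q_{l+1}$ gives
$$
|\partial_x^\alpha\partial_y^\beta W_{k,l}(t)(x,y)|\le C2^{l(q+1)}[W_{k,l}(t)]_\kappa\,\psi_{-\kappa}(x-y).
$$
We sum these bounds using (\ref{W}) and add the contribution of $T_t$. The result is
$$
|\partial_x^\alpha\partial_y^\beta p^n_t(x,y)|\le C(2^rt^{-2})^{q+1}\psi_{-\kappa}(x-y)=C(\lambda_nt)^{-2(q+1)}\psi_{-\kappa}(x-y).
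$$
This is $(A_3)$ with $\theta_0=2$ and $\theta_1=1$.

\smallskip
\textbf{Step 4: the limit is not smooth.} By (\ref{shift}) and $\hat h\ge0$, all the terms in the series for $P_te_\xi(0)$ are nonnegative. Choose $c_1>0$ such that $\hat h\ge\frac12$ on $[-c_1,c_1]$, and let $|\xi-2^{l+1}|\le c_1$. We keep only the term $W_{0,l}$, and in it only the region where $u_i\le t2^{-i}$ for $1\le i\le l+1$. This gives
$$
P_te_\xi(0)\ge e^{-C(l+2)}\prod_{i=0}^l\big(\rho_i2^{i-1}\big)\prod_{i=1}^{l+1}\big(t2^{-i}\big)\ge e^{-C(l+2)}\Big(\frac{\bar\rho\,t}4\Big)^{l+1}2^{-2\sigma l}.
$$
In the last step we used that the powers of $2$ not exceeding $l$ have sum at most $2l$. By Lemma \ref{notsmooth}, $P_t(0,\cdot)$ has no smooth density. $\square$

\appendix

\section{Dyadic blocks}\label{app:dyadic}

\begin{lemma}\label{dyadic}
Let $u\in\Sch$ and $u_j=2^{jd}u(2^j\cdot)$, $j\in\N$. For $\kappa\in\R$, $q\in\N$ and $p\in[1,\infty]$,
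$$
|\partial^\alpha u_j|*\psi_\kappa\le C2^{j|\alpha|}\psi_\kappa,\qquad\|u_j*f\|_{q,\kappa,p}\le C2^{jq}\|f\|_{0,\kappa,p}.
$$
If $\hat u$ vanishes near $0$, there are $u^{(\beta)}\in\Sch$ such that $u_j=2^{-jq}\sum_{|\beta|=q}\partial^\beta u^{(\beta)}_j$, and
$$
\|u_j*f\|_{0,\kappa,p}\le C2^{-jq}\|f\|_{q,\kappa,p}.
$$
\end{lemma}

\textbf{Proof.} By scaling, $\int\psi_{|\kappa|}|\partial^\alpha u_j|\le C2^{j|\alpha|}$. The first two bounds follow from (\ref{peetre}) and Young's inequality. If $\hat u$ vanishes near $0$, let $u^{(\beta)}$ have Fourier transform $(-i\xi)^\beta|\xi|^{-2q}\hat u(\xi)$. The representation follows from $\sum_{|\beta|=q}(\xi^\beta)^2=|\xi|^{2q}$. Moving the derivatives onto $f$ gives the last bound. $\square$

\medskip
This proves (\ref{D1})--(\ref{D3}). For $H_j$ and $q\ge1$, one uses $H_jf=\sum_{k>j}\Pi_kf$.

\section{Two lemmas on measures on the line}\label{app:conv}

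\begin{lemma}\label{gu}
Let $G_0$ be as in the proof of Theorem \ref{sharp}. For $u\in(0,1]$, the operator $e^{uG_0}$ is the convolution with a density $g_u$ such that
$$
\|g_u'\|_1\le Cu^{-\theta_0},\qquad|g_u^{(q)}|\le C_{q,\kappa}u^{-\theta_0(q+1)}\psi_{-\kappa}.
$$
\end{lemma}

\textbf{Proof.} For $\nu=2$ the density is Gaussian. Let $\nu<2$. The exponent $\sum_k2^{k\nu}(1-\cos2^{-k}\xi)$ is smooth, with polynomially bounded derivatives. For $|\xi|\ge1$, the term with $\frac12<2^{-k}|\xi|\le1$ is at least $c|\xi|^\nu$. So $\{g_u:1\le u\le2^\nu\}$ is bounded in $\Sch$.

For $u\le1$, choose $k_1\in\N$ with $u'=u2^{k_1\nu}\in[1,2^\nu]$. The jumps with $k\ge k_1$ contribute the density $2^{k_1}g_{u'}(2^{k_1}\cdot)$. It satisfies both bounds, since $2^{k_1}$ is of order $u^{-\theta_0}$. The other jumps contribute a convolution with a probability measure whose moments are uniformly bounded. By (\ref{peetre}), this preserves the bounds. $\square$

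\begin{lemma}\label{notsmooth}
Let $m$ be a probability measure on $\R$ with $\hat m\ge0$. Suppose that $\hat m\ge\xi_l^{-C}$ on $[\xi_l-c,\xi_l+c]$ for some $c,C>0$ and some sequence $\xi_l\to\infty$. Then $m$ has no $C^\infty$ density.
\end{lemma}

\textbf{Proof.} Take $\phi\in C_c^\infty$ with $\hat\phi\ge0$ and $\hat\phi(0)>0$. Then $\widehat{\phi m}(\xi_l)=(2\pi)^{-1}(\hat\phi*\hat m)(\xi_l)\ge c'\xi_l^{-C}$. If $m$ had a smooth density, $\widehat{\phi m}$ would decrease faster than every power. $\square$

\end{document}
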